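\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}_0}
\newcommand{\ddt}{\frac{d}{dt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Validity and Breakdown of the Type-I Approximation]{Validity and Breakdown of the Type-I Approximation for Multicomponent Compressible Flows with Heat Conduction and Mass Diffusion}
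\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-friction limit of a non-isothermal Type-II mixture model is studied up to times of order $1/\eps$, where $\eps$ is the relaxation time. For smooth prepared data of arbitrary size and any thermodynamically stable free energy, the Type-I model given by the Chapman-Enskog expansion is shown to be accurate to order $\eps^2$ on bounded time intervals. On the diffusive time scale $1/\eps$, the Type-II solutions converge at rate $\eps^2$ to a non-isothermal Maxwell-Stefan system coupled to a zero Mach number Euler equation, which is driven by the stress of the diffusional velocities. The Type-I model lacks this stress. As a result, for generic isobaric data in two and three dimensions, its error grows like $(\eps t)^2$ and is of order one at the times when diffusion takes place. For planar flows the error remains of order $\eps^2$.
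\end{abstract}


\maketitle

\section{Introduction}

In a mixture of fluids, diffusion is the motion of the components relative to each other, and it is resisted by friction. A Type-II model resolves this motion by giving each component its own momentum balance. A Type-I model keeps a single momentum balance and recovers the relative motion from the Maxwell-Stefan relations. The second description is the one normally used in applications, on the grounds that friction is strong. The objective of this paper is to determine for how long it represents the first, and what takes its place afterwards.

Consider, for $n\ge2$ components on the torus $\T^d$, $d\le3$, the Type-II system of Bothe and Dreyer \cite{BD}, without external forces or heat supplies:
\begin{gather}
\del_t\rho_i+\diver(\rho_iv_i)=0, \label{II1}\\
\del_t(\rho_iv_i)+\diver(\rho_iv_i\otimes v_i)+\rho_i\nabla\mu_i+s_i\nabla\theta=-\frac1\eps\sum_jB_{ij}(v_i-v_j), \label{II2}\\
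\del_t\Big(\rho e+\sum_i\tfrac12\rho_i|v_i|^2\Big)+\diver\sum_i\big(h_i+\tfrac12\rho_i|v_i|^2\big)v_i=\diver(\kappa\nabla\theta). \label{II3}
\end{gather}
Here $\rho_i$, $v_i$, $\mu_i$ and $h_i$ are the density, velocity, chemical potential and enthalpy density of the $i$-th component, $\theta$ is the temperature, $\rho e$ the internal energy and $\kappa$ the heat conductivity. We abbreviate $s_i=(h_i-\rho_i\mu_i)/\theta$ and $B_{ij}=\theta b_{ij}\rho_i\rho_j$, where $b_{ij}=b_{ji}>0$ are the friction coefficients. Let $p$ be the pressure, $\rho=\sum_i\rho_i$, $v=\sum_i\rho_iv_i/\rho$ and $u_i=v_i-v$. Georgiadis and Tzavaras \cite{GT1} showed by a formal Chapman-Enskog expansion that, up to terms of order $\eps^2$, this system reduces to the Type-I model
\begin{gather}
\del_t\rho_i+\diver\big(\rho_i(v+u_i)\big)=0, \label{I1}\\
\del_t(\rho v)+\diver(\rho v\otimes v)+\nabla p=0, \label{I2}\\
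\del_t\big(\rho e+\tfrac12\rho|v|^2\big)+\diver\Big(\big(\rho e+p+\tfrac12\rho|v|^2\big)v+\sum_ih_iu_i\Big)=\diver(\kappa\nabla\theta), \label{I3}\\
-\sum_jB_{ij}(u_i-u_j)=\eps\Big(\rho_i\nabla\mu_i+s_i\nabla\theta-\frac{\rho_i}{\rho}\nabla p\Big),\qquad\sum_i\rho_iu_i=0. \label{I4}
\end{gather}
The diffusivities in \eqref{I4} are of order $\eps$, and we take $\kappa=\eps k$ of the same order. On bounded time intervals diffusion is then a small correction to the Euler equations. It changes the composition by a finite amount only at times of order $1/\eps$.

The reduction belongs to the theory of hyperbolic relaxation \cite{CLL}, which was applied to isothermal mixtures in \cite{BGP}. For smooth isothermal flows it was justified by Yang, Yong and Zhu \cite{YYZ}, building on \cite{YY}. Weak solutions of Type-II models were compared with strong solutions of Type-I models by relative entropy in \cite{HJT} and, with temperature, in \cite{GT2}. These works treat simple mixtures, whose free energy is a sum over the components, and bounded time intervals. Long times are covered by \cite{BHN} for small perturbations of a constant state, under the Shizuta-Kawashima condition, which fails here if $d\ge2$. Maxwell-Stefan systems have also been obtained from kinetic equations, formally \cite{HS} and in a perturbative regime \cite{BB}.

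It is known that \eqref{I2} omits the stress $S=\sum_i\rho_iu_i\otimes u_i$, see \cite{BD}, and Bothe and Ruggeri \cite{BR} note that the omission is a scaling assumption of its own. In kinetic theory, stresses that are quadratic in the gradients of temperature or concentration are known to drive slow flows with a finite effect \cite{KGF}. This is the ghost effect of Sone \cite{Son}; for rigorous results on a single gas we refer to \cite{LST,EGMW}. We are not aware of an earlier analysis of \eqref{II1}-\eqref{II3} on the diffusive time scale for large variations of the state.

Our results hold for any number of components, for general (non-simple) mixtures, and without smallness of the data. The data are prepared, in the sense that initial layers are excluded. First, we prove that the two models differ by $O(\eps^2)$ as long as the underlying Euler flow is smooth (Theorem \ref{thm:ac}). This makes the derivation of \cite{GT1} rigorous.

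Second, we consider times of order $1/\eps$ and velocities of order $\eps$. We prove that the rescaled Type-II solutions exist and converge at rate $\eps^2$, throughout the lifespan of the limit, to the solution of
\begin{equation}\label{introlim}
\begin{gathered}
\del_t\rho_i+\diver\big(\rho_i(v+u_i)\big)=0,\qquad \del_t(\rho e)+\diver\sum_ih_i(v+u_i)=\diver(k\nabla\theta),\\
-\sum_jB_{ij}(u_i-u_j)=\rho_i\nabla\mu_i+s_i\nabla\theta,\qquad\sum_i\rho_iu_i=0,\\
\del_t(\rho v)+\diver\Big(\rho v\otimes v+\sum_i\rho_iu_i\otimes u_i\Big)+\nabla\pi=0
\end{gathered}
\end{equation}
(Theorem \ref{thm:diff}). The second line forces $\nabla p=0$, and $\pi$ is the multiplier of this constraint. The Type-I solutions converge to the same system with $S$ deleted.

Third, we show that the difference matters (Theorem \ref{thm:break}). In the original time variable, the states $q$ (entropy and densities) predicted by the two models satisfy
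\begin{equation}\label{introlaw}
q^{\rm II}-q^{\rm I}=-\tfrac12\eps^2t^2\,(g\cdot\nabla)q^\circ+O(\eps^2+\eps^3t^3),\qquad0\le t\le T/\eps,
\end{equation}
where $q^\circ$ is the initial state and $g$ is the acceleration that $S$ produces. For every mixture and $d\ge2$, the leading term is nonzero for an open and dense set of isobaric states $q^\circ$. The Type-I model thus makes an error of order one on the time scale of diffusion.

All three results rest on one estimate that is uniform in $\eps$ (Proposition \ref{prop}). The relative entropy does not supply it. The relative entropy identity of \cite{GT1} contains the product of a velocity difference and a composition difference, and on the diffusive scale this term gives a Gr\"onwall rate $1/\eps$. We use space-time derivatives, as in the theory of the incompressible limit \cite{KM,BK,Sch}; for large temperature variations in a single fluid see \cite{Ala}. The solenoidal momentum is estimated one derivative below the entropy estimate. The highest time derivative is corrected by a displacement, in the manner of Alinhac's good unknown \cite{Ali}. The remaining terms are integrated by parts in time, as with Kawashima's compensating functions \cite{Kaw}. The entropy Hessian does not symmetrize the system for a non-simple mixture, and we add a cross term of the kind used for layered fluids \cite{Rip}.

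The paper is arranged as follows. Section \ref{sec2} introduces the two scalings and constructs prepared data by a Hilbert expansion. Section \ref{sec3} contains the uniform estimate, and section \ref{sec4} the convergence theorems. Section \ref{sec5} establishes \eqref{introlaw}, and section \ref{sec6} gives an explicit example for ideal gases. Two appendices derive the entropy form of the equations and recall local existence for fixed $\eps$.

\section{Hilbert Expansion on the Acoustic and Diffusive Scales}\label{sec2}

The state is described by $q=(q_0,\dots,q_n)=(\rho\eta,\rho_1,\dots,\rho_n)$, where $\rho\eta$ is the entropy density. It ranges over an open convex set $\cU\subset\R\times(0,\infty)^n$. Smooth means $C^\infty$. We assume that $\rho e$, $h_i$, $b_{ij}$ and $k$ are smooth functions on $\cU$, and that
\begin{gather}
w:=\nabla_q(\rho e)=(\theta,\mu_1,\dots,\mu_n),\qquad\theta>0,\qquad H:=\nabla_q^2(\rho e)>0, \tag{H$_1$}\label{H1}\\
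p=q\cdot w-\rho e,\qquad\sum_ih_i=\rho e+p,\qquad b_{ij}=b_{ji}>0,\qquad\kappa=\eps k,\quad k>0. \tag{H$_2$}\label{H2}
\end{gather}
The convexity in \eqref{H1} is the stability hypothesis of \cite{GT1}. It follows that
\begin{equation}\label{GD}
\sum_is_i=\rho\eta,\qquad dp=q\cdot dw=Hq\cdot dq,\qquad\Gamma:=q\cdot Hq>0 .
\end{equation}
We write $\ee=(1,0,\dots,0)$ and $\one=(0,1,\dots,1)$. The index $i$ runs from $1$ to $n$. The projections onto gradients and onto divergence-free fields are $\QQ=\nabla\Delta^{-1}\diver$ and $\PP=I-\QQ$.

\subsection{The scaled equations}
Substitute $t=t'/\lambda$, $v=\lambda v'$, $u_i=\eps u_i'$, set $\delta=\eps/\lambda$, and drop the primes. We consider two regimes:
\[
\text{acoustic: }(\lambda,\delta)=(1,\eps),\qquad\qquad\text{diffusive: }(\lambda,\delta)=(\eps,1).
\]
To treat both models at once, let $\chi=1$ for Type-II and $\chi=0$ for Type-I, and put
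\[
a_i=v+\chi\delta u_i,\qquad D=\del_t+v\cdot\nabla,\qquad D_i=\del_t+a_i\cdot\nabla,\qquad m=\rho v.
\]
By Appendix \ref{appA}, for smooth solutions the models are equivalent to
\begin{gather}
\del_tq+\diver(qv+\delta J)=\delta\sigma\ee, \label{eq-q}\\
\lambda^2\rho_iD_ia_i+\rho_i\nabla\mu_i+s_i\nabla\theta=-\sum_jB_{ij}(u_i-u_j),\qquad\sum_i\rho_iu_i=0, \label{eq-a}
\end{gather}
where
\[
J_i=\rho_iu_i,\qquad J_0=\sum_is_iu_i-\frac k\theta\nabla\theta,\qquad\sigma=\frac{k|\nabla\theta|^2}{\theta^2}+\frac1{2\theta}\sum_{i,j}B_{ij}|u_i-u_j|^2 .
\]
The sum of the equations \eqref{eq-a} is
\begin{equation}\label{eq-m}
\lambda^2(\del_tm+\diver\Pi)+\nabla p=0,\qquad\Pi=\sum_i\rho_ia_i\otimes a_i=\rho v\otimes v+\chi\delta^2S .
\end{equation}

For $G\in\R^{n+1}$, let $\ell G=(\ell_1,\dots,\ell_n)$ be the solution of
\[
-\sum_jB_{ij}(\ell_i-\ell_j)=\rho_iG_i+s_iG_0-\frac{\rho_i}\rho\,q\cdot G,\qquad\sum_i\rho_i\ell_i=0 .
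\]
It exists and is unique, because the right-hand sides sum to zero and the symmetric matrix on the left has the constants as its kernel. Define the Onsager matrix $L(q)$ by
$LG=-\big(\sum_is_i\ell_i-kG_0/\theta,\ \rho_1\ell_1,\dots,\rho_n\ell_n\big)$. Then
\[
G\cdot LG'=\frac12\sum_{i,j}B_{ij}(\ell_i-\ell_j)(\ell'_i-\ell'_j)+\frac k\theta G_0G_0' .
\]
Thus $L$ is symmetric and nonnegative, with kernel spanned by $\one$. Since $q\cdot\one=\rho>0$, on compact subsets of $\cU$ we have
\begin{equation}\label{Lpos}
G\cdot LG+(q\cdot G)^2\ge c|G|^2 .
\end{equation}
If $u=\ell\nabla w$, then $J=-L\nabla w$ and $\sigma=\theta^{-1}\nabla w:L\nabla w$. Given \eqref{eq-q}, the equations \eqref{eq-a} are equivalent to \eqref{eq-m} together with
\begin{equation}\label{eq-u}
u=\ell\Big(\nabla w+\lambda^2\big(0,(D_ia_i)_i\big)\Big)=\ell\nabla w+\chi\nu\,\ell\big(0,(D_iu_i+u_i\cdot\nabla v)_i\big),\qquad\nu:=\lambda^2\delta .
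\end{equation}
The second form uses $\ell\one=0$. In the acoustic regime $\nu=\delta=\eps$, and in the diffusive regime $\nu=\lambda^2=\eps^2$.

\subsection{The limiting systems}
Setting $\nu=0$ in the acoustic regime gives the Euler system
\begin{equation}\label{euler}
\del_tq+\diver(qv)=0,\qquad\rho Dv+\nabla p=0 .
\end{equation}
In the diffusive regime \eqref{eq-m} splits into
\begin{equation}\label{split}
\PP(\del_tm+\diver\Pi)=0,\qquad\nabla p=-\nu\,\QQ(\del_tm+\diver\Pi),
\end{equation}
and setting $\nu=0$ gives
\begin{equation}\label{lim}
\begin{gathered}
\del_tq+\diver(qv-L\nabla w)=\theta^{-1}(\nabla w:L\nabla w)\ee,\qquad u=\ell\nabla w,\qquad\nabla p=0,\\
\PP\big(\del_tm+\diver(\rho v\otimes v+\chi S)\big)=0 .
\end{gathered}
\end{equation}
For $\chi=1$ this is \eqref{introlim}. The constraint $\nabla p=0$ determines $\diver v$. Accordingly, the data for \eqref{lim} are a smooth \emph{isobaric} state $q(0)=q^\circ$, meaning that $p(q^\circ)$ is constant, and a smooth divergence-free field $\PP m(0)=m^\circ$.

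\subsection{Construction of prepared data}
Let $\|\cdot\|$ be the norm of $L^2(\T^d)$, and let $\|f\|_j^2=\sum_{|\alpha|\le j}\|\del^\alpha f\|^2$, where $\del^\alpha$ includes derivatives in \emph{time} as well as space. Fix an integer $N\ge10$ and set
\begin{equation}\label{X}
X=1+\|q\|_N+\lambda\|a\|_N+\|v\|_{N-1}+\|u\|_{N-1}.
\end{equation}
At $t=0$ the time derivatives are computed from the equations. A family of smooth data is called \emph{prepared} if $q(0)$ takes values in a fixed compact subset of $\cU$ and $X(0)\le M$, with $M$ independent of $\eps$. We write $y=(q,v,u)$.

\begin{lemma}\label{lem:prep}
Let $\chi\in\{0,1\}$. In the acoustic regime let $(q^\circ,v^\circ)$ be any smooth data for \eqref{euler}, and in the diffusive regime let $(q^\circ,m^\circ)$ be any data for \eqref{lim}. Then \eqref{eq-q}-\eqref{eq-a} has a formal solution $\sum_{j,l\ge0}t^j\nu^ly^{jl}(x)$, and there is a family of smooth data such that, for every $j$ and in every $C^r(\T^d)$,
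\[
\del_t^jy(0)=j!\,y^{j0}+O(\nu).
\]
In particular the family is prepared for every $N$. In the acoustic regime $(q,v)(0)=(q^\circ,v^\circ)$. In the diffusive regime $(q,\PP m)(0)=(q^\circ,m^\circ)+O(\eps^2)$.
\end{lemma}

\begin{proof}
We determine the coefficients by induction on $l$ and, for fixed $l$, by induction on $j$. In the acoustic regime take $(q,v)^{00}=(q^\circ,v^\circ)$ and $(q,v)^{0l}=0$ for $l\ge1$. Then \eqref{eq-u} gives $u^{jl}$, and \eqref{eq-q}, \eqref{eq-m} give $(q,v)^{j+1,l}$.

In the diffusive regime, the second equation in \eqref{split} prescribes each $p^{jl}$, up to an additive constant, in terms of coefficients with smaller $l$. A superscript $\circ$ denotes evaluation at $q^\circ$. Take $q^{00}=q^\circ$, $(\PP m)^{00}=m^\circ$ and, for $l\ge1$, $(\PP m)^{0l}=0$ and $q^{0l}=c_l(x)q^\circ$. Since $p^{0l}=\Gamma^\circ c_l+(\text{known})$, the scalar $c_l$ can be chosen to meet the prescription.

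Suppose that $q^{j'l}$ is known for $j'\le j$, and $(v,u)^{j'l}$ for $j'<j$. Then \eqref{eq-u} gives $u^{jl}$, while $(\PP m)^{jl}$ is given by the data or by the first equation in \eqref{split}. Hence $\rho^\circ v^{jl}=\nabla\varphi+(\text{known})$ for some $\varphi$, and by \eqref{eq-q}
\[
(j+1)\,q^{j+1,l}=-\diver(q^\circ\nabla\varphi/\rho^\circ)+(\text{known}).
\]
Now $p^{j+1,l}=H^\circ q^\circ\cdot q^{j+1,l}+(\text{known})$ and $H^\circ q^\circ\cdot\nabla q^\circ=\nabla p^\circ=0$. The prescription for $p^{j+1,l}$ therefore reads
\[
\Gamma^\circ\diver(\nabla\varphi/\rho^\circ)=(\text{known})+\text{const}.
\]
Exactly one value of the constant makes this elliptic equation solvable, and $\nabla\varphi$ is then unique. This determines $v^{jl}$ and $q^{j+1,l}$.

By Borel's lemma there is a smooth function $\tilde y(t,\nu,x)$ with this Taylor series at $t=\nu=0$. Changing it by a flat function, we arrange that $\sum_i\tilde\rho_i\tilde u_i=0$ and, in the acoustic regime, that $(\tilde q,\tilde v)=(q^\circ,v^\circ)$ at $t=0$. It solves the equations up to a residual all of whose derivatives at $t=0$ are $O(\nu^\infty)$. Take $\tilde y(0,\nu,\cdot)$ as data; for $\chi=0$ only $(q,v)$ is prescribed. Solving the equations for the time derivatives costs at most a factor $\nu^{-1}$. By induction on $j$, we obtain $\del_t^j(y-\tilde y)(0)=O(\nu^\infty)$.
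\end{proof}

\section{Dissipative structure and uniform estimates}\label{sec3}

On the diffusive scale, \eqref{X} allows the derivatives of order $N$ of the velocity to be of size $1/\eps$. Every term that contains them must therefore cancel, carry a factor $\lambda$, or be converted into dissipation. The dissipation is measured by
\[
\cD=\|u\|_N+\|\nabla\theta\|_N .
\]

\begin{proposition}\label{prop}
Assume \eqref{H1}, \eqref{H2}. Let $N\ge10$, let $\cK\subset\cU$ be compact and let $K>0$. There exist $\eps_0,C>0$ such that, for $\eps\le\eps_0$, in either regime and for either value of $\chi$, every smooth solution of \eqref{eq-q}-\eqref{eq-a} on $[0,T]\times\T^d$ with
\begin{equation}\label{boot}
q\in\cK,\qquad\|(q,v,u)\|_{C^{N-4}([0,T]\times\T^d)}\le K
\end{equation}
satisfies $X(t)\le Ce^{Ct}X(0)$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
Constants depend only on $N$, $\cK$, $K$ and the constitutive functions. For a function of $x$, the notation $f=O(X)$ means $\|f\|\lesssim X$. Every product that arises below from the Leibniz and chain rules contains at most $N+2$ derivatives. At most one of its factors is thus of order above $N-4$, and the others are bounded by \eqref{boot}. All estimates of products are consequently linear in $X$ and $\cD$.

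\medskip\noindent\emph{Step 1. The solenoidal momentum.}
Since $v=\sum_i\rho_ia_i/\rho$, we have $\lambda(\|v\|_N+\|m\|_N+\|\Pi\|_N)\lesssim X$. The mass balances give $\rho\diver v=-D\rho$ and, if $\chi=1$, $\rho_i\diver a_i=-D_i\rho_i$. Hence
\begin{equation}\label{div}
\|\diver v\|_{N-1}+\|\diver a_i\|_{N-1}\lesssim X .
\end{equation}
For $|\beta|\le N-1$ we have $\|\nabla\QQ\del^\beta m\|=\|\del_t\del^\beta\rho\|\lesssim X$. With \eqref{div} this yields
\[
\del^\beta\diver\Pi=v\cdot\nabla\PP\del^\beta m+O(X+\delta\cD).
\]
Apply $\PP\del^\beta$ to \eqref{eq-m} and test with $\PP\del^\beta m$. The result is
\begin{equation}\label{Pm}
\ddt\|\PP m\|_{N-1}^2\lesssim X(X+\delta\cD).
\end{equation}

\medskip\noindent\emph{Step 2. The corrected unknown.}
Fix $|\alpha|=N$, and set $V=\del^\alpha v$, $A_i=\del^\alpha a_i$ and
\[
U_i=\del^\alpha u_i\quad\text{if }\chi=1,\qquad\qquad U_i=\rho_i^{-1}\del^\alpha(\rho_iu_i)\quad\text{if }\chi=0 .
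\]
In both cases $U_i=\del^\alpha u_i+O(X)$ and $\sum_i\rho_iU_i=O(X)$. We claim that
\begin{equation}\label{dec}
V=\del_t\xi+\frac1\rho\sum_{j=1}^d\del_j\Xi_j+O(X),\qquad
\|\xi\|_{H^1}+\lambda\|\del_t\xi\|+\|\Xi\|+\lambda\|\nabla_{t,x}\Xi\|\lesssim X,
\end{equation}
for suitable vector fields $\xi$ and $\Xi_j$. In the acoustic regime take $\xi=\Xi=0$. In the diffusive regime, if $\del^\alpha=\del_j\del^\beta$ contains a space derivative, take $\xi=0$, $\Xi_j=\rho\,\del^\beta v$, and the other $\Xi_{j'}$ equal to zero. In the remaining case, $\del^\alpha=\del_t^N$, take
\begin{equation}\label{xi}
\xi=\rho^{-1}\QQ\del_t^{N-1}m=-\rho^{-1}\nabla\Delta^{-1}\del_t^N\rho,\qquad\Xi_j=-\PP\del_t^{N-1}\Pi_j,
\end{equation}
where $\Pi_j$ is the $j$-th column of $\Pi$. Then \eqref{dec} follows from $V=\rho^{-1}\del_t^Nm+O(X)$ and \eqref{split}.

Now define
\[
W=\del^\alpha w+(\xi\cdot\nabla)w+\frac r\rho\one,\qquad r=\del^\alpha p-q\cdot\del^\alpha w-\xi\cdot\nabla p,\qquad Y=H^{-1}W .
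\]
By \eqref{GD}, this choice of $r$ gives the exact relation
\begin{equation}\label{qW}
q\cdot W=\del^\alpha p .
\end{equation}
The differences $\del^\alpha p-q\cdot\del^\alpha w$ and $\del^\alpha w-H\del^\alpha q$ contain only derivatives of $q$ of order at most $N-1$. Moreover $|\nabla p|\lesssim\lambda^2$ by \eqref{eq-m}, so that $\del_t\xi\cdot\nabla p=O(X)$. Therefore
\begin{equation}\label{Y}
\begin{gathered}
Y=\del^\alpha q+(\xi\cdot\nabla)q+R,\qquad\nabla W=\nabla\del^\alpha w+O(X),\\
\|\nabla_{t,x}R\|\lesssim X,\qquad\|R\|\lesssim1+\|q\|_{N-1}+\lambda^2\|\xi\| .
\end{gathered}
\end{equation}
In particular $Y$ and $W$ are $O(X)$.

\medskip\noindent\emph{Step 3. The entropy estimate.}
Let $f$ be a component of $q$ and let $b$ be $v$ or $a_i$. Then
\[
\del^\alpha\diver(fb)=b\cdot\nabla\del^\alpha f+\diver(f\del^\alpha b)+O(X).
\]
Indeed, the omitted terms contain $N$ derivatives of $b$ only through $\diver b$, and \eqref{div} applies. We use this in \eqref{eq-q}, with $b=a_i$ for $f=\rho_i$ and $b=v$ for $f=q_0$. In view of \eqref{Y}, we obtain
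\begin{align}
&D_iY_i+\rho_i\diver V+(V-\del_t\xi)\cdot\nabla\rho_i+\delta\diver(\rho_iU_i)=O(X), \label{Yi}\\
&DY_0+q_0\diver V+(V-\del_t\xi)\cdot\nabla q_0+\delta\diver\Big(\sum_is_iU_i-\frac k\theta\nabla\del^\alpha\theta+O(X)\Big)=O(X+\delta\cD). \label{Y0}
\end{align}
Test these equations with $W=HY$, and recall that $D_i=D+\chi\delta u_i\cdot\nabla$. Using \eqref{qW} and \eqref{Y}, we find
\begin{equation}\label{E1}
\begin{split}
\ddt\int\frac12Y\cdot HY&+\delta\int\frac k\theta|\nabla\del^\alpha\theta|^2-\int V\cdot\nabla\del^\alpha p-\delta\sum_i\int U_i\cdot(\rho_i\nabla\del^\alpha\mu_i+s_i\nabla\del^\alpha\theta)\\
&+I_1+\chi\delta I_2=O\big(X(X+\delta\cD)\big),
\end{split}
\end{equation}
where
\[
I_1=\int W\cdot\big((V-\del_t\xi)\cdot\nabla\big)q,\qquad I_2=\sum_i\int W_i\,u_i\cdot\nabla Y_i .
\]

Next apply $\del^\alpha$ to \eqref{eq-a}:
\begin{equation}\label{Ai}
\lambda^2\rho_iD_iA_i+\del^\alpha\Big(\rho_i\nabla\mu_i+s_i\nabla\theta+\sum_jB_{ij}(u_i-u_j)\Big)=O(\lambda X).
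\end{equation}
Test with $V+\delta U_i$ and sum over $i$. The first term gives $\ddt\frac{\lambda^2}2\sum_i\int\rho_i|A_i|^2$ exactly. For $\chi=1$ this is because $V+\delta U_i=A_i$, and for $\chi=0$ because $A_i=V$ and $\sum_i\rho_iU_i=0$. Against $V$, the second terms add up to $\nabla\del^\alpha p$ exactly. Against $\delta U_i$, we expand them at the cost of commutators that are $O(X)$. Thus
\begin{equation}\label{E2}
\begin{split}
\ddt\frac{\lambda^2}2\sum_i\int\rho_i|A_i|^2&+\frac\delta2\sum_{i,j}\int B_{ij}|U_i-U_j|^2+\int V\cdot\nabla\del^\alpha p\\
&+\delta\sum_i\int U_i\cdot(\rho_i\nabla\del^\alpha\mu_i+s_i\nabla\del^\alpha\theta)=O\big(X(X+\delta\cD)\big).
\end{split}
\end{equation}
Set
\[
E_\alpha=\frac12\int\Big(Y\cdot HY+\lambda^2\sum_i\rho_i|A_i|^2\Big),\qquad
\cD_\alpha=\int\Big(\frac12\sum_{i,j}B_{ij}|U_i-U_j|^2+\frac k\theta|\nabla\del^\alpha\theta|^2\Big).
\]
The sum of \eqref{E1} and \eqref{E2} is
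\begin{equation}\label{E3}
\ddt E_\alpha+\delta\cD_\alpha+I_1+\chi\delta I_2=O\big(X(X+\delta\cD)\big).
\end{equation}
Both $I_1$ and $I_2$ lose a derivative. To recover it we use the following consequence of \eqref{Y} and \eqref{Ai}:
\begin{equation}\label{gradW}
\nabla W_0=O(X+\cD),\qquad\nabla W_i=-\lambda^2D_iA_i+O(X+\cD).
\end{equation}

\medskip\noindent\emph{Step 4. The term $I_1$.}
In the acoustic regime $I_1=O(X^2)$. In the diffusive regime, insert \eqref{dec} and integrate by parts:
\[
I_1=-\sum_{l=0}^n\int\nabla W_l\cdot Z_l+O(X^2),\qquad(Z_l)_j=\rho^{-1}\,\Xi_j\cdot\nabla q_l .
\]
Here $\|Z\|+\lambda\|\nabla_{t,x}Z\|\lesssim X$. By \eqref{gradW},
\[
I_1=\lambda^2\sum_i\int D_iA_i\cdot Z_i+O\big(X(X+\cD)\big)=\ddt\Big(\lambda^2\sum_i\int A_i\cdot Z_i\Big)+O\big(X(X+\cD)\big),
\]
because $\lambda^2\|A_i\|\,\|D_iZ_i+Z_i\diver a_i\|\lesssim X^2$. The quantity in parentheses is $O(\eps X^2)$, and $\delta=1$ in this regime.

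\medskip\noindent\emph{Step 5. The term $I_2$.}
Let $\chi=1$ and $\hat A_i=\QQ A_i$. The symbol of $\QQ$ satisfies $|\QQ(\zeta)-\QQ(\zeta')|\,|\zeta'|\le4|\zeta-\zeta'|$. Hence $[\QQ,a_i\cdot\nabla]$ is bounded on $L^2$, with norm at most $C\|a_i\|_{H^3}$. Applying $\QQ$ to \eqref{gradW} gives $\nabla W_i=-\lambda^2D_i\hat A_i+O(X+\cD)$. Consequently
\begin{align*}
I_2&=-\sum_i\int Y_i\,u_i\cdot\nabla W_i+O(X^2)\\
&=\ddt\Big(\lambda^2\sum_i\int Y_i\,u_i\cdot\hat A_i\Big)-\lambda^2\sum_i\int(D_iY_i)\,u_i\cdot\hat A_i+O\big(X(X+\cD)\big).
\end{align*}
By \eqref{Yi} and \eqref{dec}, $D_iY_i=-\rho_i\diver\hat A_i+O(X/\lambda)$. Since $\hat A_i$ is a gradient,
\[
(\diver\hat A_i)\hat A_i=\diver\big(\hat A_i\otimes\hat A_i-\tfrac12|\hat A_i|^2I\big).
\]
After one more integration by parts, the middle term in $I_2$ is seen to be $O(X^2)$. The quantity under the time derivative, multiplied by $\delta$, is $O(\delta\lambda X^2)=O(\eps X^2)$.

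\medskip\noindent\emph{Step 6. Conclusion.}
Steps 4 and 5 turn \eqref{E3} into
\begin{equation}\label{E4}
\ddt(E_\alpha+F_\alpha)+\delta\cD_\alpha\lesssim X(X+\delta\cD),\qquad|F_\alpha|\lesssim\eps X^2 .
\end{equation}
Since $\sum_i\rho_iU_i=O(X)$, we have $\sum_{|\alpha|=N}\cD_\alpha\ge c\cD^2-CX^2$. Let
\[
\cE=1+\|q\|_{N-1}^2+\lambda^2\|a\|_{N-1}^2+\|\PP m\|_{N-1}^2+\sum_{|\alpha|=N}E_\alpha .
\]
Clearly $\cE\lesssim X^2$, and we prove the reverse bound.

First, $\|\del^\alpha q\|^2\lesssim\cE$ for $|\alpha|=N$. If $\xi=0$ this follows from \eqref{Y}. If $\xi$ is given by \eqref{xi}, then $\rho\xi=\nabla\varphi$ with $\varphi$ of mean zero, and $\int\rho|\xi|^2=-\int\varphi\diver\xi$ gives $\|\xi\|\lesssim\|\diver\xi\|$. Also $\diver(\rho\xi)=-\del_t^N\rho$, so that
\[
\rho\diver\xi=-(\del_t^N\rho+\xi\cdot\nabla\rho)=-\sum_i(Y_i-R_i).
\]
Thus $\|\xi\|\lesssim\cE^{1/2}+\eps^2\|\xi\|$. For small $\eps$ this bounds $\xi$, and then \eqref{Y} bounds $\del_t^Nq$.

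Next, $\|\QQ m\|_{N-1}\lesssim\|\rho\|_N$, so $\|v\|_{N-1}^2\lesssim\cE$. Finally, the first form of \eqref{eq-u} gives $\|u\|_{N-1}\lesssim1+\|q\|_N+\lambda^2\|a\|_N$. Hence $X^2\lesssim\cE$.

For small $\eps$, the functional $\tilde\cE=\cE+\sum_\alpha F_\alpha$ is therefore equivalent to $X^2$. The time derivative of $\|q\|_{N-1}^2+\lambda^2\|a\|_{N-1}^2$ is $O(X^2)$. Adding \eqref{Pm} and \eqref{E4}, we get
\[
\ddt\tilde\cE+c\delta\cD^2\le CX(X+\delta\cD).
\]
Young's inequality and Gr\"onwall's lemma complete the proof.
\end{proof}

\section{The high-friction limit to multicomponent non-isothermal flows}\label{sec4}

With uniform bounds in hand, the inertial terms may be treated as sources, and only two stability estimates of low order are needed. For two solutions we write $[f]=f-\bar f$. Norms in $C^r$ refer to $[0,T]\times\T^d$. The first estimate is a form of the relative entropy inequality of \cite{CT,GT1}.

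\begin{lemma}\label{lem:ac}
Let $0\le\delta\le1$. Let $(q,v)$ and $(\bar q,\bar v)$ be bounded by $K$ in $C^2$, with $q,\bar q\in\cK$, and let them solve
\[
\del_tq+\diver(qv-\delta L\nabla w)=\delta\theta^{-1}(\nabla w:L\nabla w)\ee+f_1,\qquad\rho Dv+\nabla p=f_2
\]
with sources $f$ and $\bar f$. Then
$\sup_t\|[q,v]\|\le C\big(\|[q,v](0)\|+\sup_t\|[f]\|\big)$, where $C$ depends on $\cK$, $K$, $T$ but not on $\delta$.
\end{lemma}

\begin{proof}
Let $G=\nabla(H[q])$. Pointwise, $G=[\nabla w]+O(|[q]|)$ and $\nabla[p]=\nabla(q\cdot H[q])+O(|[q]|)$. Test the differences of the equations with $H[q]$ and $[v]$. The terms $q\diver[v]$ and $\nabla[p]$ cancel up to a quadratic error. Further, $[L\nabla w]=LG+O(|[q]|)$, and the remainder lies in $\one^\perp$, which is the range of $L$. The difference of the entropy productions is $O(|LG|+|[q]|)$. Hence
\[
\ddt\int\tfrac12\big([q]\cdot H[q]+\rho|[v]|^2\big)+\delta\int G:LG\lesssim\delta\int|[q]|\,(G:LG)^{1/2}+\|[q,v]\|^2+\|[f]\|^2,
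\]
and the inequalities of Young and Gr\"onwall give the claim.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $\bar y$ be a smooth solution of \eqref{lim}. Let $y$ be a smooth solution of \eqref{eq-q} with $\delta=1$, of $\sum_i\rho_iu_i=0$, and of the last equation in \eqref{lim}. Suppose that, for some $0\le\nu\le1$,
\[
\|u-\ell\nabla w\|_{C^2}+\|\nabla p\|_{C^2}\le K\nu,
\]
that $y,\bar y$ are bounded by $K$ in $C^3$, and that $q,\bar q\in\cK$. Then, with $C=C(\cK,K,T)$,
\[
\sup_t\big(\|[q]\|_{H^1}+\|[v]\|+\|[u]\|\big)\le C\big(\|[q](0)\|_{H^1}+\|\PP[m](0)\|+\nu\big).
\]
\end{lemma}

\begin{proof}
Put $\cN=\|[q]\|_{H^1}+\|\PP[m]\|+\nu$ and $\cN_2=\cN+\|\Delta[q]\|$. There is a smooth function $\Phi$ such that
\begin{equation}\label{nondiv}
Dq+q\diver v-LH\Delta q=\Phi(q,\nabla q)+O(\nu).
\end{equation}
Multiply by $Hq$. Since $Hq\cdot Dq=Dp=\langle p\rangle'+O(\nu)$, where $\langle p\rangle(t)$ is the mean of $p$, we find
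\[
\diver[v]=-\Gamma^{-1}[\langle p\rangle']+\Gamma^{-1}Hq\cdot LH\Delta[q]+O(\cN).
\]
The left-hand side has mean zero. Integrating over $\T^d$, and by parts in the second term, we get $|[\langle p\rangle']|\lesssim\cN$. Hence
\[
\|\diver[v]\|_{H^{-1}}\lesssim\cN,\qquad\|\diver[v]\|\lesssim\cN_2 .
\]
Write $\rho[v]=\PP[m]+\nabla\varphi-[\rho]\bar v$, with $\varphi$ of mean zero and $\|\nabla\varphi\|\le\|[m]\|\lesssim\|[v]\|+\cN$. Testing with $[v]$ gives $\|[v]\|^2\lesssim\cN(\|[v]\|+\cN)$, so $\|[v]\|\lesssim\cN$. The difference of the equations \eqref{nondiv} now reads
\[
\del_t[q]+q\diver[v]-LH\Delta[q]=O(\cN).
\]
In particular $\|\del_t[q]\|\lesssim\cN_2$. Test this equation with $-H\Delta[q]$. We have $q\cdot H\Delta[q]=[\Delta p]+O(\cN)=O(\cN)$, and so \eqref{Lpos} gives
\[
\ddt\int\big(\nabla[q]:H\nabla[q]+|[q]|^2\big)+c\|\Delta[q]\|^2\lesssim\cN\cN_2 .
\]
Finally, $\|\nabla\QQ[m]\|=\|\del_t[\rho]\|\lesssim\cN_2$ and $\|[S]\|_{H^1}\lesssim\cN_2$. Therefore
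$[\diver(\rho v\otimes v+\chi S)]=v\cdot\nabla\PP[m]+O(\cN_2)$, and
\[
\ddt\|\PP[m]\|^2\lesssim\cN\cN_2 .
\]
Add the last two inequalities, absorb $\|\Delta[q]\|$ and apply Gr\"onwall's lemma. Since $\|[u]\|\lesssim\cN$, the proof is complete.
\end{proof}

We begin with bounded time intervals.

\begin{theorem}\label{thm:ac}
Assume \eqref{H1}, \eqref{H2} and the acoustic scaling. Let $(\bar q,\bar v)$ be a smooth solution of \eqref{euler} on $[0,T]\times\T^d$. Consider prepared data for the Type-II and Type-I models with $(q,v)(0)=(\bar q,\bar v)(0)$. Then, for small $\eps$, both models have smooth solutions on $[0,T]$, with $X$ bounded uniformly in $\eps$, and
\[
\sup_{0\le t\le T}\big(\|q^{\rm II}-q^{\rm I}\|+\|v^{\rm II}-v^{\rm I}\|\big)\le C\eps^2 .
\]
\end{theorem}

\begin{proof}
Fix $\chi$ and put $\bar y=(\bar q,\bar v,\ell(\bar q)\nabla\bar w)$. By Sobolev's inequality, the derivatives of $y$ of order at most $N-3$ are bounded at time $t$ by $C_0X(t)$. Let $\cK\subset\cU$ be a compact neighborhood of a compact set containing the ranges of the data and of $\bar q$, and let $K=1+C_0M+\|\bar y\|_{C^{N-4}}$. Let $T_\eps$ be the supremum of the times $\tau\le T$ such that a smooth solution satisfying \eqref{boot} exists on $[0,\tau]$. It is positive by Lemma \ref{lem:loc}.

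By Proposition \ref{prop}, $X$ is bounded on $[0,T_\eps)$ uniformly in $\eps$, and so is the $C^{N-3}$ norm of $y$. This has two consequences. By Lemma \ref{lem:loc}, the solution extends smoothly beyond $T_\eps$. Also, the quantities in \eqref{boot} change at a bounded rate, so $T_\eps\ge T_0$ for some $T_0>0$ independent of $\eps$.

On $[0,T_\eps]$ the solution satisfies \eqref{euler} with sources of order $\eps$, and $u=\ell\nabla w+O(\eps)$. Lemma \ref{lem:ac} with $\delta=0$ shows that $(q,v)\to(\bar q,\bar v)$ in $L^2$. Interpolating with the $C^{N-3}$ bound on $[0,T_\eps]\times\T^d$, with constants that are uniform because $T_\eps\ge T_0$, we get $y-\bar y\to0$ in $C^{N-4}$. For small $\eps$, the conditions \eqref{boot} thus hold on $[0,T_\eps]$ with room to spare. Hence $T_\eps=T$.

By \eqref{eq-m} and \eqref{eq-u}, the Type-II solution satisfies the system of Lemma \ref{lem:ac} with $\delta=\eps$ and $f=O(\eps^2)$. The Type-I solution satisfies it with $f=0$. That lemma gives the estimate.
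\end{proof}

The next theorem is the main convergence result. In the original variables it covers the time interval $[0,T/\eps]$.

\begin{theorem}\label{thm:diff}
Assume \eqref{H1}, \eqref{H2} and the diffusive scaling, and let $\chi\in\{0,1\}$. Let $q^\circ$ be a smooth isobaric state and $m^\circ$ a smooth divergence-free field.

(i) System \eqref{lim} has a unique smooth solution $\bar y$ with these data, defined on a maximal interval $[0,T^*_\chi)$ with $T^*_\chi>0$.

(ii) Let $T<T^*_\chi$, and consider prepared data with $\|q(0)-q^\circ\|_{H^1}+\|\PP m(0)-m^\circ\|\le M\eps^2$. Then, for small $\eps$, system \eqref{eq-q}-\eqref{eq-a} has a smooth solution on $[0,T]$, with $X$ bounded uniformly in $\eps$, and
\begin{equation}\label{rate}
\sup_{0\le t\le T}\big(\|q-\bar q\|_{H^1}+\|v-\bar v\|+\|u-\bar u\|\big)\le C\eps^2 .
\end{equation}
\end{theorem}

\begin{proof}
(i) Take the data of Lemma \ref{lem:prep} and $N=10$. The lower bound $T_\eps\ge T_0$ in the preceding proof does not need a limit solution, and it holds equally in the diffusive regime. We obtain solutions on a fixed interval $[0,T_0]$ that are bounded in $C^{N-3}$. This bound is the hypothesis \eqref{boot} for $N+1$. By induction, every $C^r$ norm on $[0,T_0]\times\T^d$ stays bounded as $\eps\to0$. A subsequence converges to a smooth function, which solves \eqref{lim} by \eqref{eq-q}, \eqref{eq-u} and \eqref{split}. Uniqueness is Lemma \ref{lem:diff} with $\nu=0$.

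(ii) Define $\cK$, $K$ and $T_\eps$ as in the preceding proof. On $[0,T_\eps]$, equations \eqref{eq-u} and \eqref{split} show that Lemma \ref{lem:diff} applies with $\nu=\eps^2$. This gives \eqref{rate} on $[0,T_\eps]$, and interpolation shows as before that $T_\eps=T$.
\end{proof}

Some comments on the hypotheses are in order. Lemma \ref{lem:prep} provides prepared data for all smooth data of the limit systems, and a perturbation by a sufficiently high power of $\eps$ in a sufficiently high norm preserves the property. The condition excludes the relaxation layer of $u$ and, on the diffusive scale, fast sound waves of finite scaled amplitude. Unprepared data are not treated here. The positivity of $k$ is used to absorb $\nabla\del^\alpha\theta$, and the partial densities must stay away from zero. Nothing is asserted after the limit solution loses smoothness.

\section{Breakdown of the Type-I model on the diffusive scale}\label{sec5}

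Let $q^\circ$ be isobaric, and let $S^\circ$ be the stress formed with $u^\circ=\ell(q^\circ)\nabla w^\circ$. The acceleration that it produces is the unique field $g$ such that, for some $\pi$,
\begin{equation}\label{g}
\rho^\circ g+\nabla\pi=-\diver S^\circ,\qquad\diver g=0 .
\end{equation}
The statement below is written in the scaled variables. Returning to the original time turns part (i) into \eqref{introlaw}.

\begin{theorem}\label{thm:break}
Assume \eqref{H1}, \eqref{H2} and the diffusive scaling. Let $y^{\rm II}$ and $y^{\rm I}$ be the solutions whose data are obtained from $(q^\circ,m^\circ)$ by Lemma \ref{lem:prep}, and let $0<T<\min(T_0^*,T_1^*)$.

(i) Uniformly on $[0,T]\times\T^d$,
\[
q^{\rm II}-q^{\rm I}=-\tfrac12t^2(g\cdot\nabla)q^\circ+O(\eps^2+t^3),\qquad v^{\rm II}-v^{\rm I}=tg+O(\eps^2+t^2).
\]

(ii) Suppose that $\diver S^\circ$ is not a gradient. Then there are $c,t_0>0$ such that
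\[
\liminf_{\eps\to0}\|q^{\rm II}(t)-q^{\rm I}(t)\|\ge ct^2\qquad\text{for }0<t\le t_0 .
\]
No other choice of Type-I solutions restores the approximation. If $(\rho^\eps,v^\eps)$ are any distributional solutions of the Type-I momentum balance, with $\rho^\eps$ uniformly bounded, then
\[
\liminf_{\eps\to0}\big\|(\rho^\eps-\rho^{\rm II},\,v^\eps-v^{\rm II})\big\|_{L^2((0,T)\times\T^d)}>0 .
\]

(iii) If $d\ge2$, the hypothesis of (ii) holds on an open and dense set of isobaric states, in the $C^\infty$ topology.

(iv) If $q^\circ$ and $m^\circ$ depend only on $x_1$, then $T_0^*=T_1^*$ and $\sup_{[0,T]}\|y^{\rm II}-y^{\rm I}\|\le C\eps^2$.
\end{theorem}

\begin{proof}
(i) Both solutions are bounded in $C^3$ by Theorem \ref{thm:diff}. Their Taylor coefficients at $t=0$ are $y^{j0}+O(\eps^2)$, so it suffices to compare the $y^{j0}$. In the recursion of Lemma \ref{lem:prep}, the coefficients $q^{00}$, $v^{00}$, $u^{00}$, $q^{10}$ and $u^{10}$ do not depend on $\chi$. Let $g'$ and $q'$ be the differences of $v^{10}$ and of $q^{20}$ between $\chi=1$ and $\chi=0$. Then \eqref{lim} gives
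\[
\PP(\rho^\circ g'+\diver S^\circ)=0,\qquad2q'=-\diver(q^\circ g'),\qquad H^\circ q^\circ\cdot q'=\text{const}.
\]
The last two relations say that $\Gamma^\circ\diver g'$ is constant. The constant is zero, since $\diver g'$ has mean zero. Hence $g'=g$ and $q'=-\frac12(g\cdot\nabla)q^\circ$.

(ii) Since $u=\ell H\nabla q$, we can write $S=\sum_{a,b}\gamma_{ab}(q)\nabla q_a\otimes\nabla q_b$ with a symmetric nonnegative matrix $\gamma$, the indices running from $0$ to $n$. Differentiation gives
\begin{equation}\label{divS}
\diver S=\tfrac12\nabla\operatorname{tr}S+\sum_c\Lambda_c\nabla q_c,\qquad
\Lambda_c=\sum_b\diver(\gamma_{cb}\nabla q_b)-\frac12\sum_{a,b}\frac{\del\gamma_{ab}}{\del q_c}\nabla q_a\cdot\nabla q_b .
\end{equation}
Testing \eqref{g} with $g$, we obtain
\[
\int\rho^\circ|g|^2=-\int\Lambda^\circ\cdot(g\cdot\nabla)q^\circ .
\]
By hypothesis $g\not\equiv0$, and therefore $(g\cdot\nabla)q^\circ\not\equiv0$. The lower bound follows from (i).

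Suppose that the second assertion fails. Along a sequence, $(\rho^\eps,v^\eps)$ then converges in $L^2$ to $(\bar\rho,\bar v)$, where $\bar y$ solves \eqref{lim} with $\chi=1$. Use divergence-free test functions in the Type-I momentum balance and pass to the limit. This gives $\PP(\del_t\bar m+\diver(\bar\rho\bar v\otimes\bar v))=0$. By \eqref{lim}, $\PP\diver\bar S=0$ on $(0,T)$, and by continuity also at $t=0$. This contradicts the hypothesis.

(iii) The field $\diver S^\circ$ has mean zero, so it is a gradient exactly when its curl vanishes. This proves openness. For density, fix $x_0$. The level set of $p$ through $q^\circ(x_0)$ is an $n$-dimensional manifold, because $Hq\ne0$. In local coordinates $\zeta$ on it, $S=\sum\tilde\gamma_{ab}(\zeta)\nabla\zeta_a\otimes\nabla\zeta_b$.

The matrix $\tilde\gamma$ is nowhere zero. Indeed, since $n\ge2$, there is a nonzero tangent vector along which $d\theta=0$. The corresponding $G=dw$ is nonzero and satisfies $G_0=0$ and $q\cdot G=0$, so that $\ell G\ne0$. After a small perturbation of $\zeta$ near $x_0$, we may thus assume that $\sum_c\tilde\gamma_{cb}\nabla\zeta_c(x_0)\neq0$ for some $b$. Formula \eqref{divS} in these coordinates gives
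\[
\curl\diver S=\sum_{b,c}\tilde\gamma_{cb}\,\nabla\Delta\zeta_b\wedge\nabla\zeta_c+(\text{terms involving only }\zeta,\nabla\zeta,\nabla^2\zeta).
\]
Add to $\zeta_b$ a small homogeneous cubic polynomial in $x-x_0$, times a cutoff. This changes $\nabla\Delta\zeta_b(x_0)$ by any small vector we choose and leaves the lower derivatives at $x_0$ unchanged. Since $d\ge2$, we can make $\curl\diver S(x_0)\ne0$.

(iv) By uniqueness, the solutions of \eqref{lim} depend only on $(t,x_1)$. Each $u_i$ is then parallel to the $x_1$-axis, and $\diver S=\nabla S_{11}$. The two limit systems therefore have the same solution, and \eqref{rate} applies.
\end{proof}

Theorem \ref{thm:diff} indicates the remedy, which is to retain $S$ in \eqref{I2}. The resulting equations have the correct formal limit in both regimes. Their Cauchy problem at fixed $\eps$ is not studied here.

\section{Multicomponent ideal gases}\label{sec6}

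For ideal gases with gas constants $R_i>0$ and heat capacities $c_{v,i}>0$, the free energy is
\[
\rho\psi=\sum_i\big(R_i\theta\rho_i\log\rho_i-c_{v,i}\rho_i\theta\log\theta\big).
\]
Then $\rho e=\sum_ic_{v,i}\rho_i\theta$, $h_i=(c_{v,i}+R_i)\rho_i\theta$ and $\rho_i\nabla\mu_i+s_i\nabla\theta=\nabla(R_i\rho_i\theta)$. Hypotheses \eqref{H1}, \eqref{H2} hold on $\cU=\R\times(0,\infty)^n$ for any smooth positive $b_{ij}=b_{ji}$ and $k$.

The breakdown is already visible in the simplest case. Take $n=2$, $R_1=R_2=R$, $c_{v,1}=c_{v,2}$ and constant $b_{12}$. Consider states with $\rho=\theta=1$, and write $c=\rho_1$ and $D_{12}=R/b_{12}$. Then $\rho_1u_1=-\rho_2u_2=-D_{12}\nabla c$, and \eqref{lim} reduces to
\begin{equation}\label{binary}
\begin{gathered}
\del_tc+v\cdot\nabla c=D_{12}\Delta c,\qquad\diver v=0,\\
\del_tv+v\cdot\nabla v+\nabla\pi=-\chi D_{12}^2\diver\frac{\nabla c\otimes\nabla c}{c(1-c)} .
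\end{gathered}
\end{equation}
For $\chi=1$ the right-hand side is a force of Korteweg type, although the free energy contains no capillarity.

Let $d\ge2$ and start from rest, $m^\circ=0$, with
\[
c^\circ=\sin^2(f/2),\qquad f=\tfrac\pi2+\tfrac12(\cos x_1+\cos2x_2).
\]
For every $\eps$, the Type-I model is solved exactly by $v=0$, $\rho=\theta=1$ and $\del_tc=D_{12}\Delta c$. This is the classical Maxwell-Stefan solution without mean flow. On the other hand $S^\circ=D_{12}^2\nabla f\otimes\nabla f$, and
\[
\curl\diver S^\circ=D_{12}^2\,(\del_1\Delta f\,\del_2f-\del_2\Delta f\,\del_1f)=\tfrac32D_{12}^2\sin x_1\sin2x_2 .
\]
By Theorem \ref{thm:diff}, the Type-II solutions converge to a flow with vorticity $-\frac32D_{12}^2\,t\sin x_1\sin2x_2+O(t^2)$. The mixture stirs itself. By Theorem \ref{thm:break}, its composition stays a finite distance from the solution of the heat equation as $\eps\to0$. Thus the Maxwell-Stefan system without mean flow is in general not the diffusive limit of the Type-II model, even when the mixture starts from rest.

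\appendix

\section{Derivation of the Entropy Form of the Equations}\label{appA}

We work in the original variables, with $v_i=v+u_i$ in both models; compare \cite[Appendix C]{GT1}. Put $\Phi_i=\rho_i\nabla\mu_i+s_i\nabla\theta$ and $\Sigma=\frac1{2\eps}\sum_{i,j}B_{ij}|u_i-u_j|^2$. The relations $h_i=\rho_i\mu_i+\theta s_i$ and $d(\rho e)=w\cdot dq$, together with the mass balances, give
\begin{equation}\label{A1}
\del_t(\rho e)+\diver\sum_ih_iv_i=\theta\Big(\del_t(\rho\eta)+\diver\sum_is_iv_i\Big)+\sum_iv_i\cdot\Phi_i .
\end{equation}
The kinetic terms in the energy balance equal $-\sum_iv_i\cdot\Phi_i-\Sigma$. For \eqref{II3} this follows on multiplying \eqref{II2} by $v_i$. For \eqref{I3} they equal $-v\cdot\nabla p$, while $\sum_i\Phi_i=\nabla p$ and \eqref{I4} gives $\sum_iu_i\cdot\Phi_i=-\Sigma$. In both models the energy balance is therefore equivalent to
\[
\theta\Big(\del_t(\rho\eta)+\diver\sum_is_iv_i\Big)=\diver(\kappa\nabla\theta)+\Sigma .
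\]
After division by $\theta$ and rescaling, this is the zeroth component of \eqref{eq-q}. Equation \eqref{II2} becomes \eqref{eq-a} with $\chi=1$. Since $-\nabla p/\rho=Dv$ by \eqref{I2}, the pair \eqref{I2}, \eqref{I4} becomes \eqref{eq-a} with $\chi=0$. Finally, \eqref{A1} also shows that \eqref{lim} with $\chi=1$ is equivalent to \eqref{introlim}.

\section{Local Existence for Fixed Relaxation Time}\label{appB}

The following lemma is stated in the original variables. In the scaled variables its smallness condition concerns $\eps|u|$, so it is implied by \eqref{boot} for small $\eps$.

\begin{lemma}\label{lem:loc}
Fix $\eps>0$, an integer $r\ge5$ and a compact set $\cK\subset\cU$. Consider smooth data for either model with $q\in\cK$. For the Type-II model assume also that $|v_i-v|\le c_\cK$, where $c_\cK>0$ is a sufficiently small constant depending only on $\cK$. Then there is a unique smooth solution, on a time interval whose length depends only on $\eps$, $\cK$ and the $H^r$ norm of the data.
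\end{lemma}

\begin{proof}
We write both models in the composite form
\begin{equation}\label{comp}
\del_t\mathsf y+\sum_j\mathsf A_j\del_j\mathsf y=\mathsf f(\mathsf y,\mathsf z,\nabla\mathsf z),\qquad
\mathsf A_0\del_t\mathsf z-\mathsf B\Delta\mathsf z=\mathsf g(\mathsf y,\mathsf z,\nabla\mathsf y,\nabla\mathsf z),
\end{equation}
where the matrices depend smoothly on $(\mathsf y,\mathsf z)$, and $\mathsf A_0$, $\mathsf B$ are symmetric and positive definite.

For Type-I take $\mathsf y=(\rho,v)$ and $\mathsf z=(\theta,\mu_1-\mu_n,\dots,\mu_{n-1}-\mu_n)$, as in the normal forms of \cite{GM}. At fixed $\rho$, the vector $\mathsf z$ is the gradient of the strictly convex function $\rho e$ with respect to $(q_0,\dots,q_{n-1})$. So $(\rho,\mathsf z)$ are coordinates on $\cU$, and $\mathsf A_0$ is the inverse of the corresponding Hessian. The matrix $\mathsf B$ is the upper left $n\times n$ block of $\eps L$, which is positive definite because $\ker L=\R\one$. At fixed $\mathsf z$ we have $\del p/\del\rho=\rho\,\del\mu_n/\del\rho>0$, the last derivative being a Schur complement of the Hessian. Hence the equations for $(\rho,v)$ are symmetrizable in the sense of Friedrichs.

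For Type-II take $\mathsf y=(\rho_i,v_i)_i$ and $\mathsf z=\theta$. The matrix $F=(\del\mu_i/\del\rho_j)$ at fixed $\theta$ is a Schur complement of $H$, hence positive definite. Fix a unit vector $\omega$ and subtract $(v\cdot\omega)I$ from the symbol $\sum_j\omega_j\mathsf A_j$. On the velocity components orthogonal to $\omega$ the result is diagonal, and $\operatorname{diag}(\rho_i)$ symmetrizes it. On the densities and the velocity components along $\omega$ it equals
\[
\begin{pmatrix}0&I\\I&0\end{pmatrix}\mathsf S,\qquad
\mathsf S=\begin{pmatrix}F&\operatorname{diag}(u_i\cdot\omega)\\\operatorname{diag}(u_i\cdot\omega)&\operatorname{diag}(\rho_i)\end{pmatrix}.
\]
Thus $\mathsf S$ is a symmetrizer, and it is positive definite if the $u_i$ are small. The full symmetrizer depends smoothly on the state and on $\omega$.

We now use two results of linear theory. Let the coefficients be bounded in $L^\infty H^r$, with time derivatives bounded in $L^\infty H^{r-2}$. A first-order system with a smooth symbolic symmetrizer has, for data in $H^r$ and a source in $L^1H^r$, a unique solution in $C^0H^r$, which satisfies the corresponding energy estimate \cite[Ch.~7]{Met}. A symmetric, strongly parabolic system has, for data in $H^r$ and a source in $L^2H^{r-1}$, a unique solution in $C^0H^r\cap L^2H^{r+1}$, again with the energy estimate \cite{Kaw}.

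On bounded sets of these spaces over $[0,t]$, the term $\mathsf f$ is $O(\sqrt t)$ in $L^1H^r$, and $\mathsf g$ is $O(\sqrt t)$ in $L^2H^{r-1}$. For short times, the usual iteration for \eqref{comp}, see \cite[Ch.~2]{Kaw}, therefore preserves a ball and contracts in the same norms with $r$ replaced by $1$. The Moser estimates for higher derivatives are linear in the highest norm, so smoothness persists on the same interval.
\end{proof}

\end{document}
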